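\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\square}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stochastic monotonicity in Hall--Littlewood graph\\ and its Martin boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the Young graph with Hall--Littlewood edge multiplicities the removal of a random
box preserves stochastic dominance for every $0\le t\le 1$, and that this fails for every $t>1$.
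The case $t=0$ is a theorem of Bufetov and Gorin, who left its $t$--deformation open.

As a corollary we find the Martin boundary of this graph for $0\le t<1$: the projections of a
sequence of Young diagrams converge if and only if its normalized rows and columns converge.
\end{abstract}

\section{Introduction}

\subsection{Problem setup and results}

Let $\Y_n$ be the set of partitions of $n$, viewed as Young diagrams. For a diagram $\lambda$ we
write $\lambda_r$ for its rows, $\lambda'_c$ for its columns, $\ell(\lambda)=\lambda'_1$ for the
number of non-zero rows, and $m_c(\lambda)=\lambda'_c-\lambda'_{c+1}$ for the number of rows of
length $c\ge1$. If $m_c(\lambda)>0$, then the last box of column $c$ can be removed, and we denote
the result by $\lambda-\bx_c$.

Fix $t\ge 0$ and set $[m]=1+t+\dots+t^{m-1}$, $[0]=0$. The \emph{Hall--Littlewood graph} has the
Young diagrams as vertices, and $\lambda$ is joined to $\lambda-\bx_c$ by an edge of multiplicity
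$[m_c(\lambda)]$. The \emph{dimension} $d(\lambda)$ is the weighted number of paths from
$\emptyset$ to $\lambda$:
\begin{equation}\label{eq_dim}
 d(\emptyset)=1,\qquad d(\lambda)=\sum_{c\ge 1}[m_c(\lambda)]\,d(\lambda-\bx_c).
\end{equation}
Here and below, terms with the coefficient $[0]$ are omitted. The multiplicities are the
coefficients of the one-box Pieri rule for the Hall--Littlewood functions $P_\lambda$, see
\cite[Chapter III, Section 3]{M}. Hence, with $p_1,p_2,\dots$ denoting the power sums,
\begin{equation}\label{eq_p1}
 p_1^n=\sum_{\lambda\in\Y_n}d(\lambda)P_\lambda.
\end{equation}

The \emph{projection} $\pi^n_{n-1}$ is the Markov kernel from $\Y_n$ to $\Y_{n-1}$ which sends
$\lambda$ to $\lambda-\bx_c$ with probability
$$
 [m_c(\lambda)]\,g_c(\lambda),\qquad\text{where}\qquad
 g_c(\lambda)=\frac{d(\lambda-\bx_c)}{d(\lambda)}.
$$
Composing these kernels we get $\pi^n_k$ for $0\le k<n$. Probability measures $M_n$ on $\Y_n$,
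$n\ge0$, form a \emph{coherent system} if $\pi^n_kM_n=M_k$ for all $k<n$. We write $\rho_\lambda$
for the unit mass at $\lambda$.

Put $|\lambda|_k=\lambda_1+\dots+\lambda_k$. The \emph{dominance order} on $\Y_n$ is defined by
declaring $\lambda\ge\hat\lambda$ when $|\lambda|_k\ge|\hat\lambda|_k$ for all $k$.

\begin{definition}\label{Def_dom}
For probability measures $\rho,\hat\rho$ on $\Y_n$ we write $\rho\ge\hat\rho$ if there are random
diagrams $\lambda,\hat\lambda$ with laws $\rho,\hat\rho$ such that $\lambda\ge\hat\lambda$ almost
surely.
\end{definition}

By Strassen's theorem \cite{Str}, an equivalent condition is that $\rho(U)\ge\hat\rho(U)$ for every
\emph{upper set} $U\subset\Y_n$, i.e.\ every set which contains all diagrams dominating one of its
elements. Our main result is the following.

\begin{theorem}\label{Theorem_monotonicity}
Let $0\le t\le1$ and $0\le k<n$. If $\rho\ge\hat\rho$ on $\Y_n$, then
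$\pi^n_k\rho\ge\pi^n_k\hat\rho$. For each $t>1$ this statement is false already for $n=5$, $k=4$.
\end{theorem}

At $t=0$ this is the main theorem of Bufetov and Gorin \cite[Theorem 1.4]{BG}. Their proof rests on
the product formula for $d(\lambda)$, and no such formula is available for $0<t<1$. We use instead
an induction on $n$ based on a maximum principle, together with one inequality for the dimensions
which comes from the FKG inequality. The resulting coupling is explicit.

\smallskip

We now turn to the applications, for which we assume $0\le t<1$. Let $\Omega$ be the set of pairs
$\omega=(\alpha,\beta)$ of non-increasing non-negative sequences with
$\sum_i(\alpha_i+\beta_i)\le1$, with the topology of pointwise convergence. A point $\omega$ defines
a homomorphism $f\mapsto f(\omega)$ from the algebra of symmetric functions to $\mathbb R$ by
\begin{equation}\label{eq_spec}
 p_1(\omega)=1,\qquad
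 p_r(\omega)=\sum_i\alpha_i^r+(-1)^{r-1}\frac{(1-t)^r}{1-t^r}\sum_j\beta_j^r,\quad r\ge2.
\end{equation}
The numbers $P_\lambda(\omega)$ are non-negative, see \cite[Section 2.2.1]{BC}. By \eqref{eq_p1}
and the Pieri rule, the measures $M_n^\omega(\lambda)=d(\lambda)P_\lambda(\omega)$ form a coherent
system.

Consider diagrams $\lambda(n)\in\Y_n$, with $n$ running over an infinite set of integers. We say
that this sequence \emph{has frequencies} $\omega$ if $\lambda_i(n)/n\to\alpha_i$ and
$\lambda'_i(n)/n\to\beta_i$ for every $i$.

\begin{theorem}\label{Theorem_boundary}
Let $0\le t<1$. The measures $\pi^n_k\rho_{\lambda(n)}$ converge as $n\to\infty$ for every fixed
$k$ if and only if the sequence $\lambda(n)$ has frequencies $\omega$ for some $\omega\in\Omega$.
In this case the limit is $M_k^\omega$. Thus, the Martin boundary of the Hall--Littlewood graph is
$\Omega$.
\end{theorem}

For two points of $\Omega$ write $\omega\ge\hat\omega$ if for all $k$
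$$
 \alpha_1+\dots+\alpha_k\ge\hat\alpha_1+\dots+\hat\alpha_k,\qquad
 \beta_1+\dots+\beta_k\le\hat\beta_1+\dots+\hat\beta_k.
$$

\begin{corollary}\label{Cor_parameters}
Let $0\le t<1$. If $\omega\ge\hat\omega$, then $M_n^\omega\ge M_n^{\hat\omega}$ for all $n$.
\end{corollary}

Theorem \ref{Theorem_monotonicity} is proved in Section \ref{Section_monoton}. Section
\ref{Section_LLN} collects the known properties of the measures $M_n^\omega$ that we need, and
Section \ref{Section_boundary} deduces Theorem \ref{Theorem_boundary} and Corollary
\ref{Cor_parameters}.

\subsection{Unipotent matrices and Kerov's conjecture}

Let $t=1/p$ with $p$ a prime power. Take a uniformly random $n\times n$ upper unitriangular matrix
over $\mathbb F_p$ of Jordan type $\lambda$. Then $\pi^n_k\rho_\lambda$ is the law of the Jordan
type of its top--left $k\times k$ corner, see \cite{Bor}, \cite[Section 4]{GKV}. So Theorem
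\ref{Theorem_monotonicity} says that a larger Jordan type has stochastically larger corners, and
Theorem \ref{Theorem_boundary} gives the limit law of the corners for an arbitrary sequence of
Jordan types with frequencies.

Bufetov and Gorin proposed the $t$--deformation of their theorem as a route to the
Hall--Littlewood case of Kerov's conjecture \cite[Chapter II, Section 9]{Kerov}, which states that
the systems $M^\omega$ exhaust the extreme coherent systems. Kerov's conjecture has since been
proved by Matveev \cite{Mat}, for all Macdonald parameters and by a different method. The Law of
Large Numbers for $M_n^\omega$ is due to Bufetov and Petrov \cite{BP} when
$\sum_i(\alpha_i+\beta_i)=1$, and to Gorin \cite{G} in general, again for all Macdonald parameters.

Together these results describe the limit of $\pi^n_k\rho_{\lambda(n)}$ along almost every path in
the graph, whereas Theorem \ref{Theorem_boundary} deals with every sequence. Statements of the
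latter kind go back to Vershik and Kerov \cite{VK} for $t=0$, and to Kerov, Okounkov and Olshanski
\cite{KOO} for Jack multiplicities. We refer to \cite[Section 1.2.4]{G} for other graphs and for
the difficulty of adapting those methods. To our knowledge, Theorems \ref{Theorem_monotonicity} and
\ref{Theorem_boundary} are new for every $0<t<1$. For $t=0$ and finitely many $\alpha$--parameters
with sum $1$, Corollary \ref{Cor_parameters} is a theorem of O'Donnell and Wright
\cite[Theorem 1.11]{OW}.

Let us also say what is not proved here. Suppose that $\hat\lambda$ is obtained from $\lambda$ by
moving a box from row $i$ to a row $j>i$. In \cite[Conjecture 1.6]{BG} it is predicted that each
common corner above row $i$ is at least as likely to be removed from $\hat\lambda$ as from
$\lambda$, and that the opposite holds below row $j$. These inequalities were intended as the input
for Theorem \ref{Theorem_monotonicity}. We obtain their partial sums, which is all that
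monotonicity requires. This includes the conjecture for the highest and the lowest corner, see
Remark \ref{Remark_conj}, but we do not prove it for the remaining corners.

Similarly, one can ask for Theorem \ref{Theorem_monotonicity} in the graph with Macdonald
multiplicities. Transposition of diagrams interchanges the two Macdonald parameters
\cite[Chapter VI, Section 5]{M} and reverses the dominance order, so our theorem covers the
$q$--Whittaker case as well. The case of two general parameters remains open.

\section{Monotonicity in Hall--Littlewood graph}
\label{Section_monoton}

In Sections \ref{Section_elementary}--\ref{Section_max} we assume that $0<t<1$.

\subsection{Elementary moves}
\label{Section_elementary}

We first show that moving one box into column $c$ cannot increase $g_c$ by more than a factor
$t^{-1}$.

\begin{proposition}\label{Prop_move}
Let $m_c(\nu)>0$, and let $\tilde\nu$ be a Young diagram obtained from $\nu$ by moving a box from a
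column $e\ne c$ into column $c$. Then
$$
 g_c(\nu)\ge t\,g_c(\tilde\nu).
$$
\end{proposition}

The proof expresses the dimensions through partition functions of a lattice model. We use the
notation of \cite[Chapter III]{M}:
$$
 n(\lambda)=\sum_k\binom{\lambda'_k}{2},\qquad (t;t)_a=\prod_{s=1}^a(1-t^s),\qquad
 b_\lambda=\prod_k(t;t)_{m_k(\lambda)},\qquad Q_\lambda=b_\lambda P_\lambda.
$$
We set $\binom a2=a(a-1)/2$ for all integers $a$. Let $\Phi_N(\lambda)$ be the value of $Q_\lambda$
on the alphabet made of $N$ copies of $1,t,t^2,\dots$, that is, under $p_r\mapsto N/(1-t^r)$. In
particular, $\Phi_0(\emptyset)=1$ and $\Phi_0(\lambda)=0$ otherwise.

For the Hall--Littlewood scalar product we have $\langle Q_\lambda,p_1^n\rangle=d(\lambda)$ by
\eqref{eq_p1}, and $\langle p_1^n,p_1^n\rangle=n!\,(1-t)^{-n}$. So the coefficient of $p_1^n$ in
the power sum expansion of $Q_\lambda$ is $(1-t)^nd(\lambda)/n!$, and
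\begin{equation}\label{eq_limit}
 \lim_{N\to\infty}\frac{\Phi_N(\lambda)}{N^n}=\frac{d(\lambda)}{n!},\qquad\lambda\in\Y_n.
\end{equation}

\begin{lemma}\label{Lemma_gauss}
For every $N\ge0$ and every $\lambda$,
\begin{equation}\label{eq_gauss}
 \Phi_{N+1}(\lambda)=(t;t)_\infty^N\sum_\mu
 t^{\sum_k\binom{\lambda'_k-\mu'_k}{2}}\,\frac{\Phi_N(\mu)}{b_\mu},
\end{equation}
where the sum over all Young diagrams $\mu$ converges.
\end{lemma}

\begin{proof}
Warnaar \cite[Theorem 1.1]{W} proved the identity
$$
 \sum_{\lambda,\mu}t^{n(\lambda)+n(\mu)-\sum_k\lambda'_k\mu'_k}P_\lambda(x)P_\mu(y)
 =\prod_i\frac1{(1-x_i)(1-y_i)}\prod_{i,j}\frac{1-x_iy_j}{1-t^{-1}x_iy_j}.
$$
Apply the Cauchy identity $\sum_\lambda P_\lambda(x)Q_\lambda(v)=\prod_{i,j}\frac{1-tx_iv_j}{1-x_iv_j}$
with $v$ the union of $y/t$ and $1,t,t^2,\dots$. Comparing the coefficients of $P_\lambda(x)$ gives
$$
 \sum_\mu t^{n(\lambda)+n(\mu)-\sum_k\lambda'_k\mu'_k}P_\mu(y)
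 =Q_\lambda(y/t;\,1,t,t^2,\dots)\prod_j\frac1{1-y_j}.
$$
Let $y$ consist of $N$ copies of $z,zt,zt^2,\dots$. Both sides become power series in $z$, and the
right side is holomorphic for $|z|<1$. Hence we may put $z=t$. Then
$P_\mu(y)=t^{|\mu|}\Phi_N(\mu)/b_\mu$, and the right side equals
$\Phi_{N+1}(\lambda)(t;t)_\infty^{-N}$. Finally, $\binom a2+\binom b2-ab+b=\binom{a-b}2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_move}]
Since $\tilde\nu-\bx_c=\nu-\bx_e$, by \eqref{eq_limit} it is enough to prove for every $N\ge1$ that
$\Phi=\Phi_{N+1}$ satisfies
\begin{equation}\label{eq_four}
 \Phi(\nu-\bx_c)\,\Phi(\tilde\nu)\ge t\,\Phi(\nu)\,\Phi(\nu-\bx_e).
\end{equation}
We iterate \eqref{eq_gauss} and record diagrams by their column lengths. Up to a constant depending
only on $N$ and $t$, the number $\Phi(\lambda)$ is the sum, over all $N$--tuples $y^1,\dots,y^N$ of
partitions, of the weights
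\begin{equation}\label{eq_weight}
 \prod_{s=0}^{N}\prod_{k\ge1}t^{\binom{y^{s+1}_k-y^s_k}{2}}\cdot
 \prod_{s=1}^N\prod_{k\ge1}\frac1{(t;t)_{y^s_k-y^s_{k+1}}},
 \qquad y^0=\emptyset,\quad y^{N+1}=\lambda'.
\end{equation}
Write $y=y^N$, and let $\E$ be the expectation for the normalized weights with $\lambda=\nu$.
Decreasing $\lambda'_k$ by one multiplies \eqref{eq_weight} by $t^{1-\lambda'_k+y_k}$, and
increasing it by one multiplies \eqref{eq_weight} by $t^{\lambda'_k-y_k}$. Therefore,
$$
 \frac{\Phi(\nu-\bx_c)}{\Phi(\nu)}=t^{1-\nu'_c}\,\E\,t^{y_c},\qquad
 \frac{\Phi(\tilde\nu)}{\Phi(\nu)}=t^{1+\nu'_c-\nu'_e}\,\E\,t^{y_e-y_c},\qquad
 \frac{\Phi(\nu-\bx_e)}{\Phi(\nu)}=t^{1-\nu'_e}\,\E\,t^{y_e}.
$$
Thus \eqref{eq_four} is equivalent to
\begin{equation}\label{eq_corr}
 \E\,t^{y_c}\cdot\E\,t^{y_e-y_c}\ge\E\,t^{y_e}.
\end{equation}
By monotone convergence it suffices to prove \eqref{eq_corr} after conditioning all the $y^s$ to
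fit in an $L\times L$ square, with $L$ large.

To the $NL$ integer variables $y^s_k$ add one more variable $y_*=0$. Each non-constant factor in
\eqref{eq_weight}, and the indicator of each constraint $y^s_k\ge y^s_{k+1}$, $y^s_L\ge0$,
$y^s_1\le L$, has the form $\phi(\xi-\eta)$. Here $\xi,\eta$ are two of the variables, and
$\phi\ge0$ is a log-concave function on $\mathbb Z$ whose support is an interval. Indeed,
$t^{\binom a2}$ and $1/(t;t)_a$ are log-concave in $a$, because the ratios of their consecutive
values, $t^{a-1}$ and $1/(1-t^a)$, decrease.

Now subtract $y_c=y^N_c$ from all the variables, including $y_*$. This is the change of coordinates
used by Shepp \cite{Shepp} for the XYZ inequality. The variable $y^N_c$ becomes zero, and the others
form a new coordinate system $z\in\mathbb Z^{NL}$. Each factor becomes either a function of one
coordinate or $\phi(z_a-z_b)$. Every such function $f$ satisfies
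\begin{equation}\label{eq_lattice}
 f(z\vee\tilde z)f(z\wedge\tilde z)\ge f(z)f(\tilde z)
\end{equation}
for the coordinatewise maximum and minimum. For $\phi(z_a-z_b)$ this holds because the two arguments
of $\phi$ on the left lie between those on the right and have the same sum. Hence the whole weight
satisfies \eqref{eq_lattice}, and its support is a finite distributive lattice.

The FKG inequality \cite{FKG} states that under such a weight an increasing function and a
decreasing function have non-positive covariance. The function $t^{y_c}=t^{-(y_*-y_c)}$ is
increasing in $z$, and $t^{y_e-y_c}$ is decreasing in $z$. This gives \eqref{eq_corr}.
\end{proof}

\subsection{Distribution of the removed row}

It is convenient to share the probability $[m_c(\lambda)]g_c(\lambda)$ among the rows of length $c$.
For $\lambda\ne\emptyset$ and $1\le r\le\ell(\lambda)$ we set
$$
 w_r(\lambda)=t^{\lambda'_c-r}g_c(\lambda),\qquad\lambda^{(r)}=\lambda-\bx_c,
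 \qquad\text{where }c=\lambda_r.
$$
Thus $\pi^n_{n-1}$ picks a row $r$ with probability $w_r(\lambda)$ and replaces $\lambda$ by
$\lambda^{(r)}$. The box is actually removed from the last row of length $\lambda_r$. For $k\ge0$
put
\begin{equation}\label{eq_R}
 R_k(\lambda)=\sum_{r>k}w_r(\lambda)=\sum_e[m_e(\tau)]\,g_e(\lambda),
 \qquad\text{where }\tau=(\lambda_{k+1},\lambda_{k+2},\dots).
\end{equation}
We have $R_0(\lambda)=1$, $R_k(\lambda)<1$ for $k\ge1$, and $R_k(\lambda)=0$ for
$k\ge\ell(\lambda)$. For $u\in[0,1)$ define a row $I_\lambda(u)$ by
\begin{equation}\label{eq_quantile}
 I_\lambda(u)\le l\quad\Longleftrightarrow\quad R_l(\lambda)\le u.
\end{equation}
If $u$ is uniform, then $I_\lambda(u)=r$ with probability $w_r(\lambda)$.

The next lemma tells us when two choices of rows respect the order. For $\lambda\ge\hat\lambda$ let
$$
 E(\lambda,\hat\lambda)=\{l\ge0:\ |\lambda|_l=|\hat\lambda|_l\}.
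$$

\begin{lemma}\label{Lemma_order}
Let $\lambda\ge\hat\lambda$, $r\le\ell(\lambda)$ and $\hat r\le\ell(\hat\lambda)$. Suppose that
$r\le l$ implies $\hat r\le l$ for every $l\in E(\lambda,\hat\lambda)$. Then
$\lambda^{(r)}\ge\hat\lambda^{(\hat r)}$.
\end{lemma}

\begin{proof}
Let $b\ge r$ and $\hat b\ge\hat r$ be the rows from which the boxes are actually removed. If the
conclusion fails, then there is $l\in E(\lambda,\hat\lambda)$ with $b\le l<\hat b$. Take the
smallest such $l$. By assumption $\hat r\le l<\hat b$, so $\hat\lambda_l=\hat\lambda_{l+1}$. Since
$\lambda\ge\hat\lambda$ and $|\lambda|_l=|\hat\lambda|_l$, we get
$$
 \lambda_l\le\hat\lambda_l=\hat\lambda_{l+1}\le\lambda_{l+1},
$$
and these four numbers coincide. Hence $l-1\in E(\lambda,\hat\lambda)$. Also $b\ne l$, because
$\lambda_l=\lambda_{l+1}$. So $l-1$ has the same properties as $l$, a contradiction.
\end{proof}

Next we observe that $R_k$ is harmonic for the projection as long as row $k$ is longer than row
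$k+1$. We also need its behavior in one case when these rows are equal.

\begin{lemma}\label{Lemma_harmonic}
Let $\lambda\in\Y_n$, $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item[(a)] If $\lambda_k>\lambda_{k+1}$, then
$\displaystyle R_k(\lambda)=\sum_rw_r(\lambda)R_k(\lambda^{(r)})$.
\item[(b)] Suppose that $k\ge2$ and $\lambda_{k-1}>\lambda_k=\lambda_{k+1}=c>0$. Set
$m=\lambda'_c-k$ and $\kappa=\lambda-\bx_c$. Then the formula in (a) holds after replacing
$R_k(\lambda^{(k)})$ in the term $r=k$ by
$$
 R^*=R_{k+m}(\kappa)+t^{-1}[m]\,g_c(\kappa).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be formed by the first $k$ rows of $\lambda$, and $\tau$ by the remaining ones. If
$m_e(\tau)>0$, then the corresponding two parts of $\lambda-\bx_e$ are $\sigma$ and $\tau-\bx_e$. We
expand $d(\lambda-\bx_e)$ in \eqref{eq_R} by \eqref{eq_dim} and use $[a+b]=[a]+t^a[b]$:
$$
 d(\lambda)R_k(\lambda)=\sum_{e,f}[m_e(\tau)]
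 \Bigl([m_f(\tau-\bx_e)]+t^{m_f(\tau-\bx_e)}[m_f(\sigma)]\Bigr)d(\lambda-\bx_e-\bx_f).
$$
Summing over $f$ first, we see that the first summand in the parentheses contributes
$$
 \sum_e[m_e(\tau)]\,d(\lambda-\bx_e)R_k(\lambda-\bx_e)
 =d(\lambda)\sum_{r>k}w_r(\lambda)R_k(\lambda^{(r)}).
$$
In the second summand we fix $f$ with $m_f(\sigma)>0$ and sum over $e$. If $f>\lambda_{k+1}$, then
$m_f(\tau-\bx_e)=0$ and $m_f(\sigma)=m_f(\lambda)$, and the rows of $\lambda-\bx_f$ below row $k$
still form $\tau$. The contribution of this $f$ is
$$
 [m_f(\lambda)]\,d(\lambda-\bx_f)R_k(\lambda-\bx_f)
 =d(\lambda)\sum_{r:\,\lambda_r=f}w_r(\lambda)R_k(\lambda^{(r)}).
$$
This proves (a). In case (b) there is one more value, $f=c$. We have $m_c(\sigma)=1$, while
$m_c(\tau-\bx_e)$ equals $m$ for $e<c$ and $m-1$ for $e=c$. The contribution is
$$
 t^m d(\kappa)\Bigl(\sum_{e<c}[m_e(\tau)]\,g_e(\kappa)+t^{-1}[m]\,g_c(\kappa)\Bigr).
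$$
Here $t^md(\kappa)=d(\lambda)w_k(\lambda)$. The sum over $e<c$ is $R_{k+m}(\kappa)$, since the rows
of $\kappa$ below row $k+m$ are the rows of $\tau$ shorter than $c$.
\end{proof}

\subsection{The maximum principle}
\label{Section_max}

The following proposition is the central step of the paper.

\begin{proposition}\label{Prop_main}
Let $n\ge1$, $\lambda,\hat\lambda\in\Y_n$ and $\lambda\ge\hat\lambda$. Then
$R_k(\lambda)\ge R_k(\hat\lambda)$ for all $k\in E(\lambda,\hat\lambda)$.
\end{proposition}

Informally, the argument goes as follows. Suppose that the inequalities fail, and let $\delta$ be
the size of the worst failure. After discarding mass $\delta$, the projections of $\lambda$ and
$\hat\lambda$ can be coupled in the correct order. By harmonicity and induction, only the discarded
mass can then contribute to the failure, and it contributes strictly less than $\delta$.
Proposition \ref{Prop_move} handles the two situations in which harmonicity breaks down for only
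one of the diagrams.

\begin{proof}[Proof of Proposition \ref{Prop_main}]
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$. Two comparable diagrams are
connected by a decreasing chain of one-box moves, see \cite[Chapter I, Section 1]{M}. If the $k$th
partial sums agree at the ends of the chain, then they are constant along it. So we may assume that
for some $i<j$
$$
 \hat\lambda_i=\lambda_i-1,\qquad\hat\lambda_j=\lambda_j+1,\qquad
 \hat\lambda_r=\lambda_r\quad\text{for }r\ne i,j.
$$
Then $E=E(\lambda,\hat\lambda)$ consists of all $l<i$ and all $l\ge j$. Since both sequences are
partitions,
\begin{equation}\label{eq_strict}
 \lambda_i>\lambda_{i+1},\qquad\lambda_{j-1}>\lambda_j,\qquad\hat\lambda_j>\hat\lambda_{j+1},
 \qquad\hat\lambda_{i-1}>\hat\lambda_i\ \text{ if }i>1.
\end{equation}
Set $\delta_l=R_l(\hat\lambda)-R_l(\lambda)$ and $\delta=\max_{l\in E}\delta_l$. Suppose that
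$\delta>0$, and let $k$ be the \emph{smallest} element of $E$ with $\delta_k=\delta$. Then
$1\le k<\ell(\hat\lambda)$ and $\delta<1$.

\smallskip
\noindent\emph{Step 1.} We claim that $\hat\lambda_k>\hat\lambda_{k+1}$, and that one of the
following holds:
\begin{enumerate}
\item[(A)] $\lambda_k>\lambda_{k+1}$;
\item[(B)] $k=j$ and $\lambda_{k-1}>\lambda_k=\lambda_{k+1}>0$.
\end{enumerate}

First let $k\ne i-1,j$. Then $k\pm1\in E$, and the rows $k$ and $k+1$ are non-zero and the same in
both diagrams. If these two rows were equal, we would have $w_k=tw_{k+1}$ for both diagrams, and
hence
$$
 (1+t)\delta_k=\delta_{k-1}+t\delta_{k+1}<(1+t)\delta,
$$
which is impossible.

Next let $k=i-1$. Then $\hat\lambda_k>\hat\lambda_{k+1}$ by \eqref{eq_strict}. Suppose that
$\lambda_k=\lambda_{k+1}=c$. In this case $\lambda'_c=k+1$, $\hat\lambda'_c=k$, $\hat\lambda_k=c$,
and $\lambda$ is obtained from $\hat\lambda$ by moving a box from another column into column $c$.
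Proposition \ref{Prop_move} gives
$$
 \delta_k-\delta_{k-1}=w_k(\lambda)-w_k(\hat\lambda)=t\,g_c(\lambda)-g_c(\hat\lambda)\le0.
$$
As $k-1\in E$, this contradicts the choice of $k$.

Finally, for $k=j$ the claim follows from \eqref{eq_strict} and
$\lambda_{k+1}=\hat\lambda_{k+1}>0$.

\smallskip
\noindent\emph{Step 2.} By Step 1 and Lemma \ref{Lemma_harmonic},
\begin{equation}\label{eq_two_sums}
 R_k(\hat\lambda)=\sum_rw_r(\hat\lambda)\hat X_r,\qquad R_k(\lambda)=\sum_rw_r(\lambda)X_r.
\end{equation}
Here $\hat X_r=R_k(\hat\lambda^{(r)})$ and $X_r=R_k(\lambda^{(r)})$, except that $X_k=R^*$ in case
(B). Note that $X_r\ge0$ and $\hat X_r<1$ for all $r$. We claim that in case (B)
\begin{equation}\label{eq_virtual}
 R^*\ge\hat X_{\hat r}\qquad\text{for all }\hat r\le k.
\end{equation}

Let $c,m,\kappa$ be as in Lemma \ref{Lemma_harmonic}(b), and let $\hat\kappa=\hat\lambda^{(k)}$. The
diagrams $\kappa$ and $\hat\kappa$ are obtained from $\lambda$ by shortening row $k+m$ and row $i$,
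respectively. Hence $\kappa\ge\hat\kappa$ and $|\kappa|_{k+m}=|\hat\kappa|_{k+m}$, so
$R_{k+m}(\kappa)\ge R_{k+m}(\hat\kappa)$ by the induction hypothesis. Moreover,
$m_c(\kappa)=m>0$, and $\hat\kappa$ is obtained from $\kappa$ by moving a box from column
$\lambda_i>c$ into column $c$. So $t^{-1}g_c(\kappa)\ge g_c(\hat\kappa)$ by Proposition
\ref{Prop_move}. Together,
$$
 R^*\ge R_{k+m}(\hat\kappa)+[m]\,g_c(\hat\kappa)=R_k(\hat\kappa).
$$
For $\hat r\le k$ the diagram $\hat\lambda^{(\hat r)}$ is obtained from $\hat\lambda$ by removing a
box from one of the first $k$ rows, because $\hat\lambda_k>\hat\lambda_{k+1}$. Thus
$\hat\kappa\ge\hat\lambda^{(\hat r)}$, and their $k$th partial sums agree. The induction hypothesis
gives $R_k(\hat\kappa)\ge\hat X_{\hat r}$, and \eqref{eq_virtual} follows.

\smallskip
\noindent\emph{Step 3.} Take $u\in[0,1-\delta)$ and set $r=I_\lambda(u)$,
$\hat r=I_{\hat\lambda}(u+\delta)$. Recall that $\delta_l\le\delta$ for $l\in E$ and
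$\delta_k=\delta$. By \eqref{eq_quantile},
$$
 r\le l\ \Longrightarrow\ \hat r\le l\quad\text{for all }l\in E,\qquad\qquad
 r\le k\ \Longleftrightarrow\ \hat r\le k.
$$
We claim that $X_r\ge\hat X_{\hat r}$. If we are in case (B) and $r=k$, this is
\eqref{eq_virtual}. In all other cases Step 1 shows that $\lambda^{(r)}$ loses its box in the first
$k$ rows exactly when $r\le k$, and $\hat\lambda^{(\hat r)}$ does so exactly when $\hat r\le k$.
Hence $|\lambda^{(r)}|_k=|\hat\lambda^{(\hat r)}|_k$. Also
$\lambda^{(r)}\ge\hat\lambda^{(\hat r)}$ by Lemma \ref{Lemma_order}, so the claim follows from the
induction hypothesis.

We now write the sums \eqref{eq_two_sums} as integrals over $u$:
$$
 R_k(\lambda)\ge\int_0^{1-\delta}X_{I_\lambda(u)}\,du
 \ge\int_\delta^1\hat X_{I_{\hat\lambda}(u)}\,du
 =R_k(\hat\lambda)-\int_0^\delta\hat X_{I_{\hat\lambda}(u)}\,du>R_k(\hat\lambda)-\delta.
$$
This contradicts $\delta_k=\delta$.
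\end{proof}

\subsection{Proof of Theorem \ref{Theorem_monotonicity}}

\begin{proof}[Proof of Theorem \ref{Theorem_monotonicity}]
The numbers $w_r(\lambda)$ are continuous in $t\in[0,1]$, with the convention $0^0=1$. Therefore
Proposition \ref{Prop_main} also holds for $t=0$ and $t=1$.

Let $\lambda\ge\hat\lambda$ in $\Y_n$, and let $u$ be uniform on $[0,1)$. By Proposition
\ref{Prop_main} and \eqref{eq_quantile}, the rows $r=I_\lambda(u)$ and $\hat r=I_{\hat\lambda}(u)$
satisfy the assumption of Lemma \ref{Lemma_order}. Thus $\lambda^{(r)}\ge\hat\lambda^{(\hat r)}$,
and these two diagrams have laws $\pi^n_{n-1}\rho_\lambda$ and $\pi^n_{n-1}\rho_{\hat\lambda}$. For
general $\rho\ge\hat\rho$ we start from the coupling of Definition \ref{Def_dom} and apply this
construction $n-k$ times with independent copies of $u$.

For the last assertion take $\lambda=(3,2)$ and $\hat\lambda=(3,1,1)$. From \eqref{eq_dim},
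\begin{align*}
 d(2,2)&=(1+t)(2+t),& d(2,1,1)&=(1+t)(3+2t+t^2),\\
 d(3,2)&=5+4t+t^2,& d(3,1,1)&=(1+t)(6+3t+t^2).
\end{align*}
For the upper set $U=\{(4),(3,1)\}$ we get
$$
 \pi^5_4\rho_\lambda(U)-\pi^5_4\rho_{\hat\lambda}(U)
 =\frac{d(2,1,1)}{d(3,1,1)}-\frac{d(2,2)}{d(3,2)}
 =\frac{(1-t)(3+t)}{(5+4t+t^2)(6+3t+t^2)},
$$
which is negative for $t>1$.
\end{proof}

\begin{remark}\label{Remark_conj}
Let $\hat\lambda$ be obtained from $\lambda$ by moving a box from row $i$ to a row $j>i$, and let
$k<i$ or $k\ge j$. In our coupling, whenever $\lambda$ loses a box in the first $k$ rows, so does
$\hat\lambda$. Hence this event is at least as likely for $\hat\lambda$ as for $\lambda$. These are
the partial sums of the inequalities in \cite[Conjecture 1.6]{BG}. If the corner in that conjecture
lies in row $r$ and is the highest corner of $\lambda$, take $k=r$. If it is the lowest one, take
$k=r-1$. In both cases we get exactly the conjectured inequality.
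\end{remark}

\section{The Law of Large Numbers for the Hall--Littlewood graph}
\label{Section_LLN}

From now on $0\le t<1$. We say that $\omega\in\Omega$ has \emph{finite type} $(a,b)$ if exactly $a$
of the $\alpha_i$ and exactly $b$ of the $\beta_j$ are non-zero, and
$\sum_i(\alpha_i+\beta_i)=1$. We need the Law of Large Numbers only for such points.

\begin{theorem}[{\cite[Theorem 1.4 and Section 7]{BP}; see also \cite[Theorem 1.1]{G}}]
\label{Theorem_LLN}
Let $\omega$ be of finite type, and let $\nu(n)$ have law $M_n^\omega$. Then
$\nu_i(n)/n\to\alpha_i$ and $\nu'_i(n)/n\to\beta_i$ in probability, for every $i$.
\end{theorem}

Our $\beta$--parameters are those of \cite{G}; the ones in \cite{BP} are $(1-t)\beta_j$. We also
record two standard facts.

\begin{lemma}\label{Lemma_standard}
\begin{enumerate}
\item[(a)] If $\omega$ has finite type $(a,b)$, then $M_n^\omega$ is supported on the diagrams $\nu$
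with $\nu_{a+1}\le b$.
\item[(b)] Each $M_n^\omega(\lambda)$ is continuous in $\omega\in\Omega$, and the system
$\{M_n^\omega\}_{n\ge0}$ determines $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the branching rule, $P_\nu(\omega)$ vanishes unless $\nu$ can be built from $b$ vertical strips
followed by $a$ horizontal strips, see \cite[Section 2.2.1]{BC}. This gives (a).

Since $\alpha_i,\beta_i\le1/i$, the series \eqref{eq_spec} converge uniformly on $\Omega$, which
proves continuity. The system $M^\omega$ determines all $P_\lambda(\omega)$, hence all
$p_r(\omega)$, and hence the meromorphic function
$$
 \exp\Bigl(\sum_{r\ge1}\frac{1-t^r}{r}p_r(\omega)z^r\Bigr)
 =e^{(1-t)\gamma z}\prod_i\frac{1-t\alpha_iz}{1-\alpha_iz}\prod_j\bigl(1+(1-t)\beta_jz\bigr),
$$
where $\gamma=1-\sum_i(\alpha_i+\beta_i)$. Its negative zeros give $\beta$. Then \eqref{eq_spec}
gives $\sum_i\alpha_i^r$ for all $r\ge2$, and these sums determine $\alpha$.
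\end{proof}

\section{Proof of the boundary theorem}
\label{Section_boundary}

We follow the scheme by which Bufetov and Gorin \cite[Section 4]{BG} derived the Thoma theorem from
monotonicity. A large diagram with frequencies $\omega$ is squeezed between two random diagrams,
whose laws have parameters of finite type close to $\omega$. By Theorem \ref{Theorem_monotonicity}
the same comparison holds on every fixed level, where the two bounds are close to $M_k^\omega$.

\begin{lemma}\label{Lemma_between}
Fix $\omega\in\Omega$. There are points $\omega^+_\eps$, $\omega^-_\eps$ of finite type,
$0<\eps<1$, which tend to $\omega$ as $\eps\to0$ and have the following property. Let $\lambda(n)$
have frequencies $\hat\omega$. Then for each $\eps$, as $n\to\infty$,
\begin{align*}
 M_n^{\omega^+_\eps}\{\nu:\nu\ge\lambda(n)\}&\to1\qquad\text{if }\hat\omega\le\omega,\\
 M_n^{\omega^-_\eps}\{\nu:\nu\le\lambda(n)\}&\to1\qquad\text{if }\hat\omega\ge\omega.
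\end{align*}
\end{lemma}

\begin{proof}
We construct $\omega^+_\eps=(\alpha^+,\beta^+)$. Let $b$ be the number of $j$ with $\beta_j>\eps$.
Set $\beta^+_j=(1-\eps)\beta_j$ for $j\le b$ and $\beta^+_j=0$ otherwise. Put
$A=1-\sum_j\beta_j^+>0$, and define $\alpha^+$ by
$$
 \alpha^+_1+\dots+\alpha^+_k=\min\bigl(A,\ \alpha_1+\dots+\alpha_k+k\eps\bigr),\qquad k\ge0.
$$
The right side is non-decreasing and concave in $k$, and it reaches $A$ for the first time at some
$k=a\ge1$. So $\omega^+_\eps$ is a point of finite type $(a,b)$. Since $A\ge\sum_i\alpha_i$, we have
$\omega^+_\eps\to\omega$ as $\eps\to0$.

If $\hat\omega\le\omega$, then
$$
 \sum_{i\le k}\alpha^+_i>\sum_{i\le k}\hat\alpha_i\quad(1\le k<a),\qquad
 \sum_{j\le l}\beta^+_j<\sum_{j\le l}\hat\beta_j\quad(1\le l\le b).
$$
Write $\lambda=\lambda(n)$, and let $\nu$ have law $M_n^{\omega^+_\eps}$. By Theorem
\ref{Theorem_LLN} and Lemma \ref{Lemma_standard}(a), with probability tending to $1$,
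$$
 |\nu|_k\ge|\lambda|_k\quad(k<a),\qquad|\nu'|_l\le|\lambda'|_l\quad(l\le b),\qquad\nu_{a+1}\le b.
$$
These inequalities imply $\nu\ge\lambda$. Indeed, for $k\ge a$ put $l=\nu_{k+1}\le b$. Counting the
boxes below row $k$, we get
$$
 n-|\nu|_k=\sum_{j\le l}(\nu'_j-k)\le\sum_{j\le l}(\lambda'_j-k)\le n-|\lambda|_k.
$$

The point $\omega^-_\eps$ is constructed with the roles of $\alpha$ and $\beta$ interchanged. The
same argument applies to the transposed diagrams: Theorem \ref{Theorem_LLN} and Lemma
\ref{Lemma_standard}(a) are symmetric in rows and columns, and transposition reverses the dominance
order.
\end{proof}

\begin{lemma}\label{Lemma_bounds}
Let $\lambda(n)$ have frequencies $\hat\omega$, and let $U\subset\Y_k$ be an upper set. Then
\begin{align*}
 \limsup_{n\to\infty}\pi^n_k\rho_{\lambda(n)}(U)&\le M_k^\omega(U)\qquad\text{if }\hat\omega\le\omega,\\
 \liminf_{n\to\infty}\pi^n_k\rho_{\lambda(n)}(U)&\ge M_k^\omega(U)\qquad\text{if }\hat\omega\ge\omega.
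\end{align*}
\end{lemma}

\begin{proof}
By Theorem \ref{Theorem_monotonicity}, the function $h_n(\nu)=\pi^n_k\rho_\nu(U)\in[0,1]$ is
increasing on $\Y_n$. If $\hat\omega\le\omega$, then coherency and Lemma \ref{Lemma_between} give
$$
 M_k^{\omega^+_\eps}(U)=\sum_{\nu\in\Y_n}M_n^{\omega^+_\eps}(\nu)\,h_n(\nu)\ge h_n(\lambda(n))-o(1),
 \qquad n\to\infty.
$$
Send $n\to\infty$ and then $\eps\to0$, using Lemma \ref{Lemma_standard}(b). The second inequality
is proved in the same way with $\omega^-_\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem_boundary}]
Suppose that $\lambda(n)$ has frequencies $\omega$. Lemma \ref{Lemma_bounds} with
$\hat\omega=\omega$ shows that $\pi^n_k\rho_{\lambda(n)}(U)\to M_k^\omega(U)$ for every upper set
$U$. A one-point set $\{\mu\}$ is the difference of the upper sets $\{\nu:\nu\ge\mu\}$ and
$\{\nu:\nu>\mu\}$. Hence $\pi^n_k\rho_{\lambda(n)}\to M_k^\omega$.

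Conversely, suppose that $\pi^n_k\rho_{\lambda(n)}\to M_k$ for every $k$. Each subsequence of
$\lambda(n)$ has a further subsequence along which all $\lambda_i(n)/n$ and $\lambda'_i(n)/n$
converge. The limits form a point $\omega\in\Omega$, because
$|\lambda(n)|_l+|\lambda'(n)|_l\le n+l^2$ for every $l$. By the first part, $M_k^\omega=M_k$ for all
$k$. By Lemma \ref{Lemma_standard}(b), the point $\omega$ does not depend on the subsequence. So the
whole sequence has frequencies $\omega$.

Finally, every point of $\Omega$ arises as the frequencies of some sequence. For points of finite
type this follows from Theorem \ref{Theorem_LLN}. Such points are dense by Lemma
\ref{Lemma_between}, and a diagonal argument gives the general case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_parameters}]
Choose a sequence $\lambda(n)$ with frequencies $\hat\omega$. For an upper set $U\subset\Y_k$,
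Theorem \ref{Theorem_boundary} and Lemma \ref{Lemma_bounds} give
$$
 M_k^{\hat\omega}(U)=\lim_{n\to\infty}\pi^n_k\rho_{\lambda(n)}(U)\le M_k^\omega(U).\qedhere
$$
\end{proof}

\begin{remark}
Every extreme coherent system is a limit of the projections of some sequence $\rho_{\lambda(n)}$,
see \cite[Proposition 4.1]{BG} and the general results cited there. By Theorem
\ref{Theorem_boundary} it is therefore one of the systems $M^\omega$. Neither our arguments nor
\cite{BP} use \cite{Mat}. So we also obtain another proof of the Hall--Littlewood case of Matveev's
theorem, along the route suggested in \cite{BG}.
\end{remark}

\end{document}
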